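# An Eckart–Young Theorem for Matrix Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that least-squares matrix completion can be solved to certified global optimality in polynomial time when entries are sampled at random, even if the underlying matrix is far from low rank. Our main tool extends the Eckart–Young optimality test to missing data. If the sampling pattern is an expander, then a well-spread stationary point whose residual has spectral norm below its smallest nonzero singular value is the unique minimizer over all matrices of rank at most $r$. The test is deterministic and can be checked on a given instance. We then consider any bounded $n\times n$ matrix with a constant normalized gap after its $r$th singular value. From $O(n\log n)$ random entries, a polynomial-time algorithm converges linearly to a point that passes the test. This sample size has the optimal order, and the admissible noise is within a logarithmic factor of the level at which estimation becomes impossible. On such sparse samples, for $r\ge2$, the lifted semidefinite relaxation with any finite family of projection cuts returns the trivial bound zero.

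**Keywords:** Low-rank optimization; matrix completion; optimality certificates

## 1. Introduction

This work asks when one can compute, and prove optimal, a solution of

$$
f^\star=\inf_{X\in\mathbb R^{n\times m}}\quad f(X):=\frac1{nm}\sum_{i,j}\omega_{ij}(A_{ij}-X_{ij})^2\quad\text{s.t.}\quad \operatorname{rank}(X)\le r, \tag{1}
$$

where $A$ is a data matrix and $\omega$ is a matrix of nonnegative weights. Least-squares matrix completion is the case $\omega=W/p$, where the binary matrix $W$ marks the observed entries and $p$ is the sampling rate.

For constant weights, Eckart and Young (1936) settle both tasks. The truncated singular value decomposition (SVD) is optimal. Moreover, a stationary point of rank $r$ is optimal exactly when the spectral norm of its residual is at most its own $r$th singular value. With missing entries, Problem (1) is NP-hard already for $r=1$, and its infimum need not be attained (Gillis and Glineur 2011).

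Three lines of work are closest to ours.

(i) Bertsimas et al. (2022, 2023a) and Cory-Wright and Pauphilet (2026) derive semidefinite lower bounds, and Bertsimas et al. (2023b) embed such bounds in branch-and-bound. These methods give instance-wise guarantees, but are not known to close the optimality gap in polynomial time on sparse samples.

(ii) Ha et al. (2020) and Uschmajew and Vandereycken (2020) prove global optimality of critical points under restricted isometry or restricted strong convexity; see also McRae and Zhang (2026). These hypotheses fail for Problem (1) once a single entry is missing, because the loss does not see a rank-one matrix supported on that entry.

(iii) Recovery theory, starting with Candès and Recht (2009), now reaches order-optimal sample sizes for exactly low-rank matrices (Hariri 2026, Yan et al. 2026). It also covers noise and nonconvex methods (Ge et al. 2016, Ma et al. 2020, Chen et al. 2020), general weights (Li et al. 2016), and matrices that are not low rank (Chen and Li 2019, Xu and Yuan 2021). These works bound the distance to a target matrix or analyze a penalized objective. They do not certify optimality in (1) when $f^\star>0$.

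**Main contributions:** We prove an Eckart–Young test for Problem (1) with expander weights (Theorem 1). It keeps the classical threshold up to a small margin, and it places no norm or incoherence restriction on the competing matrices. We then show that, for any bounded matrix with a spectral gap and a random sampling pattern, a point passing the test exists and can be computed in polynomial time (Theorem 2). This gives a probably certifiably correct algorithm in the sense of Bandeira (2016). To our knowledge, it is the first polynomial-time method that solves and certifies Problem (1) on sparse samples with a nonzero residual.

**Structure:** Section 2 develops the certificate and Section 3 applies it under random sampling. Section 4 treats regularized completion and factor analysis, and compares the certificate with lifted relaxations.

### 1.1. Notation

Let $N=n+m$. The symbols $\mathsf E_i,\mathsf E_j,\mathsf E$ denote averages over rows, columns and entries. They never refer to randomness. For a set $S$ of rows or columns, $|S|$ is the *fraction* of indices in $S$. Products such as $\omega Z$ and $Z1_H$ are entrywise, and $1$ is the all-ones matrix. We set

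$$
\langle Z,Z'\rangle_\omega=\mathsf E\,\omega ZZ',\qquad \|Z\|_\omega^2=\langle Z,Z\rangle_\omega,\qquad \|Z\|_{\square,\omega}^2=\max\Big\{\max_i\mathsf E_j\omega_{ij}Z_{ij}^2,\ \max_j\mathsf E_i\omega_{ij}Z_{ij}^2\Big\},
$$

and omit the subscript $\omega$ when $\omega=1$. The largest absolute entry is $\|Z\|_\infty$. We let $s_k(Z)$ be the $k$th singular value *divided by* $\sqrt{nm}$, and $\|Z\|_{\rm op}=s_1(Z)$. The usual spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$.

For a family of vectors $a=(a_i)$, we write $\|a\|^2=\mathsf E_i|a_i|^2$ and $\|a\|_\infty=\max_i|a_i|$. The SVD of a rank-$r$ matrix is written $X_{ij}=x_i^\top\Sigma y_j$ with $\mathsf E_ix_ix_i^\top=\mathsf E_jy_jy_j^\top=I_r$. Its tangent space $\mathcal T$ consists of the matrices $(\alpha_i^\top y_j+x_i^\top\beta_j)$.

We repeatedly use Bessel's inequality $\|\mathsf E_jb_jy_j^\top\|_F\le\|b\|$ and the bounds

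$$
\mathsf E_j\big|\mathsf E_iZ_{ij}a_i\big|^2\le\|Z\|_{\rm op}^2\|a\|^2,\qquad \big|\mathsf E\,Z_{ij}a_i^\top b_j\big|\le\|Z\|_{\rm op}\|a\|\|b\|. \tag{2}
$$

If all row and column means of $\omega$ are at most 2, then Cauchy–Schwarz gives $\|\omega Z\|_{\rm op}\le2\|Z\|_\infty$.

Throughout, $O(\cdot)$ hides absolute constants, and $0<g\le g_0$ for a sufficiently small absolute constant $g_0$. Running times count real arithmetic operations, with an SVD treated as a polynomial-time step.

## 2. An Optimality Certificate for Weighted Low-Rank Approximation

In this section, all statements are deterministic. We state the certificate in Section 2.1, derive inequalities valid for every low-rank matrix in Section 2.2, introduce local coordinates in Section 2.3, and combine them in Section 2.4.

### 2.1. The Certificate

Fix $\varepsilon\in(0,1/2]$ with $\|\omega-1\|_{\rm op}\le\varepsilon$. Define

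$$
\ell=\lceil2\log_2(1/\varepsilon)\rceil,\qquad \Lambda(R)=\ell\,\|\omega R\|_{\rm op}+\varepsilon\sqrt\ell\,\|R\|_\infty .
$$

Consider a rank-$r$ candidate $X^0_{ij}=x_i^\top\Sigma y_j$. Let $s=s_r(X^0)$ and $R=A-X^0$. Let $\zeta$ be the norm of the projection of $\omega R$ onto $\mathcal T$, so that $\zeta=0$ exactly when $X^0$ is stationary. We consider four conditions.

- **(C1) Expansion.** We have $\varepsilon\le g^{21}$, and all row and column means of $\omega$ are at most 2.
- **(C2) Spread.** We have $\|X^0\|_\square\le2$. For every row $i$ and column $j$, the matrices $\mathsf E_j\omega_{ij}y_jy_j^\top$ and $\mathsf E_i\omega_{ij}x_ix_i^\top$ are within $g^2$ of $I_r$ in spectral norm.
- **(C3) Eckart–Young condition.** We have $\|\omega R\|_{\rm op}\le s-g$.
- **(C4) Residual.** On the support of $\omega$, we have $R=R_1+R_2$ with $\|R_1\|_{\square,\omega}\le5$ and $\Lambda(R_2)\le g^{11}$.

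**Theorem 1.** *Suppose that (C1)–(C4) hold. Then every matrix $X$ of rank at most $r$ satisfies*

$$
f(X)\ \ge\ f(X^0)+\frac g4\|X-X^0\|_\omega^2-O(\zeta^2/g).
$$

*If $\zeta=0$, then $X^0$ is the unique minimizer of Problem (1).*

**Remark 1.** Conditions (C1)–(C3) require only spectral computations. Condition (C4) is a semidefinite feasibility problem with blocks of size $O(N)$. It holds with $R_2=0$ when $\|A\|_\infty\le1$, and the term $R_2$ serves to accommodate large noise. For $\omega=1$, the inequality $\|\omega R\|_{\rm op}\le s$ is necessary for optimality, so (C3) is sharp up to the margin $g$.

Since $|\Sigma x_i|^2=\mathsf E_j(X^0_{ij})^2$, Conditions (C2) and (C3) imply

$$
g\le s\le2,\qquad \|x\|_\infty,\|y\|_\infty\le2/g,\qquad r\le4/g^2,\qquad \|X^0\|_{\square,\omega}\le3. \tag{3}
$$

### 2.2. Valid Inequalities for Arbitrary Low-Rank Matrices

A low-rank matrix can be enormous on unobserved entries. We first show that this can only happen on a few rows and columns. The proof uses the leverage-score reweighting of Cohen et al. (2015). Kelner et al. (2023) also discard rows and columns to avoid incoherence assumptions.

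**Lemma 1.** *Let $\operatorname{rank}(Z)\le k$, $S\subseteq[n]$, $\delta>0$ and $\eta\in(0,1)$. There are sets $S'\subseteq S$ and $T\subseteq[m]$ such that*

$$
|S'|\le\delta,\qquad |T|\le\frac{(k\varepsilon/\eta)^2}{\delta},\qquad (1-\eta)\big\|Z1_{(S\setminus S')\times T^c}\big\|^2\le\|Z\|_\omega^2 .
$$

*Proof of Lemma 1.* Write $Z_{ij}=u_i^\top v_j$ with $u_i,v_j\in\mathbb R^k$. Fix $\mu>0$ and set $\kappa=k/\delta$. For $\lambda\in[0,1]^S$, extended by zero, let $Q=\mu I+\mathsf E_i\lambda_iu_iu_i^\top$. By Brouwer's theorem, some $\lambda$ satisfies

$$
\lambda_i=\kappa/\max\{\kappa,\,u_i^\top Q^{-1}u_i\}\qquad\text{for all }i\in S.
$$

Let $\phi_i=\sqrt{\lambda_i}\,Q^{-1/2}u_i$ and $S'=\{i\in S:\lambda_i<1\}$. Then $|\phi_i|^2\le\kappa$, with equality on $S'$. Also $\Gamma:=\mathsf E_i\phi_i\phi_i^\top\preceq I$, so $\mathsf E_i|\phi_i|^2\le k$ and $|S'|\le\delta$.

Let $\Gamma_j=\mathsf E_i\omega_{ij}\phi_i\phi_i^\top$. By (2),

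$$
\mathsf E_j\|\Gamma_j-\Gamma\|_F^2\le\varepsilon^2\,\mathsf E_i|\phi_i|^4\le\varepsilon^2k\kappa .
$$

Hence $T=\{j:\|\Gamma_j-\Gamma\|_F>\eta\}$ has the stated size. For $j\notin T$, put $\psi=Q^{1/2}v_j$. Then $\phi_i^\top\psi=\sqrt{\lambda_i}Z_{ij}$ and $|\psi|^2=\mu|v_j|^2+\mathsf E_i\lambda_iZ_{ij}^2$, so

$$
\mathsf E_i\omega_{ij}Z_{ij}^2\ \ge\ \psi^\top\Gamma_j\psi\ \ge\ (1-\eta)\,\mathsf E_i\lambda_iZ_{ij}^2-\eta\mu|v_j|^2 .
$$

Sum over $j\notin T$ and use $\lambda_i=1$ on $S\setminus S'$. Finally, let $\mu\to0$ along a sequence on which $(S',T)$ is constant. ∎

Applying Lemma 1 at every scale splits a low-rank matrix into a part with small nuclear norm and a part with small support. This is in the spirit of the light and heavy pairs of Friedman et al. (1989).

**Proposition 1.** *For every matrix $R$ and every $Z$ of rank at most $k$, we have $|\langle R,Z\rangle_\omega|\le4k\,\Lambda(R)\,\|Z\|_\omega$.*

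*Proof of Proposition 1.* Let $S_0=[n]$. For $q=1,\dots,\ell$, apply Lemma 1 with $S=S_{q-1}$, $\delta=2^{-q}$ and $\eta=1/2$, and call the resulting sets $S_q,T_q$.

On $H_q=(S_{q-1}\setminus S_q)\times T_q^c$, the matrix $Z1_{H_q}$ has rank at most $k$ and norm at most $\sqrt2\|Z\|_\omega$. Duality of the spectral and nuclear norms gives

$$
|\langle R,Z1_{H_q}\rangle_\omega|\le\sqrt{2k}\,\|\omega R\|_{\rm op}\|Z\|_\omega .
$$

The remaining entries lie in the rectangles $S_{q-1}\times T_q$, each of normalized area at most $8k^2\varepsilon^2$, and in $S_\ell\times[m]$, of area at most $\varepsilon^2$. By (2), a rectangle $U$ of area $u$ has weight $\mathsf E\,\omega1_U\le u+\varepsilon\sqrt u$. The remaining entries therefore have total weight at most $13k^2\varepsilon^2\ell$. By Cauchy–Schwarz, they contribute at most $4k\varepsilon\sqrt\ell\,\|R\|_\infty\|Z\|_\omega$. ∎

### 2.3. Local Coordinates

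For families $a_i,b_j\in\mathbb R^r$, define $\tilde x_i=x_i+\Sigma^{-1}a_i$, $\tilde y_j=y_j+\Sigma^{-1}b_j$ and

$$
X^0[a,b]_{ij}:=\tilde x_i^\top\Sigma\tilde y_j=X^0_{ij}+a_i^\top y_j+x_i^\top b_j+a_i^\top\Sigma^{-1}b_j .
$$

By a skeleton decomposition, any low-rank matrix close to $X^0$ on a large block has this form on *all* entries.

**Lemma 2.** *Let $\mathcal I\subseteq[n]$ and $\mathcal J\subseteq[m]$ be such that $\Gamma_x=\mathsf E_i1_{\mathcal I}x_ix_i^\top$ and $\Gamma_y=\mathsf E_j1_{\mathcal J}y_jy_j^\top$ both dominate $I_r/2$. Let $\operatorname{rank}(X)\le r$ and $\Delta=X-X^0$, and suppose that $\|\Delta1_{\mathcal I\times\mathcal J}\|\le s/4$. Then $X=X^0[a,b]$ with*

$$
\mathsf E_j1_{\mathcal J}b_jy_j^\top=0,\qquad \|a1_{\mathcal I}\|+\|b1_{\mathcal J}\|=O(\|\Delta1_{\mathcal I\times\mathcal J}\|),\qquad \|a\|_\infty+\|b\|_\infty=O(\|y\|_\infty\|\Delta\|_\infty).
$$

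*Proof of Lemma 2.* Let $x_i^\circ=1_{\mathcal I}(i)\Gamma_x^{-1}x_i$ and $y_j^\circ=1_{\mathcal J}(j)\Gamma_y^{-1}y_j$, and set

$$
a_i=\mathsf E_j\Delta_{ij}y_j^\circ,\qquad \beta_j=\mathsf E_i\Delta_{ij}x_i^\circ,\qquad K=\mathsf E_j\beta_jy_j^{\circ\top}.
$$

Bessel's inequality gives $|a_i|^2\le2\mathsf E_j1_{\mathcal J}\Delta_{ij}^2$, $|\beta_j|^2\le2\mathsf E_i1_{\mathcal I}\Delta_{ij}^2$ and $\|K\|_F\le2\|\Delta1_{\mathcal I\times\mathcal J}\|\le s/2$. Thus $\Sigma+K$ is invertible and $\|\Sigma(\Sigma+K)^{-1}\|_2\le2$.

Write $X_{ij}=u_i^\top v_j$ with $u_i,v_j\in\mathbb R^r$, and let $P=\mathsf E_ix_i^\circ u_i^\top$ and $Q=\mathsf E_jy_j^\circ v_j^\top$. Then $Qu_i=\Sigma x_i+a_i$, $Pv_j=\Sigma y_j+\beta_j$ and $PQ^\top=\Sigma+K$. Consequently,

$$
X_{ij}=(\Sigma x_i+a_i)^\top(\Sigma+K)^{-1}(\Sigma y_j+\beta_j).
$$

This equals $X^0[a,b]_{ij}$ for $b_j=\Sigma(\Sigma+K)^{-1}(\beta_j-Ky_j)$. Finally, $\beta_j-Ky_j$ is the residual from regressing $\beta_j$ on $y_j$ over $\mathcal J$. It is therefore orthogonal to $y$ on $\mathcal J$ and has norm at most $\|\beta1_{\mathcal J}\|$ there. The stated bounds follow, using $\|y\|_\infty\ge1$ for the last one. ∎

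**Lemma 3.** *Assume (C1)–(C3). Let $L_{ij}=\alpha_i^\top y_j+x_i^\top\beta_j$ and $z^2=\|\alpha\|^2+\|\beta\|^2$. Then*

$$
(1-2g^2)z^2-2\|\alpha\|\,\|\mathsf E_j\beta_jy_j^\top\|_F\ \le\ \|L\|_\omega^2\ \le\ 4z^2 .
$$

*Proof of Lemma 3.* By (C2), the squared $\omega$-norms of the two summands are within a factor $1\pm g^2$ of $\|\alpha\|^2$ and $\|\beta\|^2$. This gives the upper bound. Their entrywise product is the Frobenius inner product of $\alpha_ix_i^\top$ and $y_j\beta_j^\top$. By (2), (3) and Bessel's inequality, its $\omega$-weighted average is at most $\|\alpha\|\|\mathsf E_j\beta_jy_j^\top\|_F+4\varepsilon g^{-2}\|\alpha\|\|\beta\|$ in absolute value. This gives the lower bound. ∎

### 2.4. Proof of Theorem 1

Let $\operatorname{rank}(X)\le r$, $\Delta=X-X^0$, $D=\|\Delta\|_\omega$ and $G=\omega R$. Since $f(X)-f(X^0)=D^2-2\langle R,\Delta\rangle_\omega$, the inequality in the theorem follows from

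$$
2\langle R,\Delta\rangle_\omega\le\big(1-g/2+O(g^2)\big)D^2+O(\zeta)D. \tag{4}
$$

Note that $\|G\|_{\rm op}\le(1-g/2)s$ by (C3) and (3).

Apply Lemma 1 to $\Delta$ with $k=2r$, $S=[n]$, $\delta=g^{16}$ and $\eta=g^2$. By (C1) and (3), we obtain a block $H=\mathcal I\times\mathcal J$ with

$$
|\mathcal I^c|,\ |\mathcal J^c|\le g^{16},\qquad \|\Delta1_H\|^2\le D^2/(1-g^2). \tag{5}
$$

**Case 1: $D\ge g^6$.** We apply the classical theorem to the matrix $X1_H$, which has rank at most $r$. Let $\Delta'=X1_H-X^0$. By (5) and (C2),

$$
\|\Delta'\|^2\le D^2/(1-g^2)+8g^{16}\le(1+O(g^2))D^2 .
$$

Let $G^\perp$ be the component of $G$ orthogonal to $\mathcal T$. Its row and column spaces are orthogonal to those of $X^0$, and $\|G^\perp\|_{\rm op}\le(1-g/2)s$. Hence $X^0$ is a best rank-$r$ approximation of $X^0+G^\perp/(1-g/2)$. Comparing it with $X1_H$ gives $2\langle G^\perp,\Delta'\rangle\le(1-g/2)\|\Delta'\|^2$, and so

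$$
2\langle G,\Delta'\rangle\le\big(1-g/2+O(g^2)\big)D^2+O(\zeta)D .
$$

The remainder $\Delta-\Delta'=X1_{H^c}$ has rank at most $2r$. By (3) and (5), $\|X1_{H^c}\|_\omega\le D+O(g^8)\le2D$. Cauchy–Schwarz for $R_1$ and Proposition 1 for $R_2$ give

$$
|\langle R,X1_{H^c}\rangle_\omega|\le\big(\|R_11_{H^c}\|_\omega+8r\Lambda(R_2)\big)\,2D=O(g^8)D=O(g^2)D^2 .
$$

Adding the two bounds proves (4).

**Case 2: $D<g^6$.** Here the errors above are too large, and we need estimates proportional to $D^2$. By (3) and (5), Lemma 2 applies. Thus $X=X^0[a,b]$, where $\|a1_{\mathcal I}\|+\|b1_{\mathcal J}\|=O(D)$ and $\mathsf E_j1_{\mathcal J}b_jy_j^\top=0$.

First, we isolate the exceptional rows and columns. Let

$$
S=\{i:|a_i|>g^2s\},\qquad T=\{j:|b_j|>g^2s\}.
$$

Markov's inequality and (5) give $|S|,|T|\le g^{16}+O(D^2/g^6)=O(g^6)$. Define

$$
\bar B=\{i:\mathsf E_j(\omega_{ij}-1)1_T(j)>g^6\},\qquad \bar C=\{j:\mathsf E_i(\omega_{ij}-1)1_S(i)>g^6\},
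$$

and let $B=\bar B\cap S$ and $C=\bar C\cap T$. By (2), $|\bar B|+|\bar C|\le\varepsilon^2g^{-12}(|S|+|T|)$.

Set $a'=a1_{B^c}$, $b'=b1_{C^c}$ and $z^2=\|a'\|^2+\|b'\|^2$. Markov's inequality gives $|S|+|T|\le|B|+|C|+z^2/g^6$. Since $\varepsilon^2g^{-12}\le1/2$, we conclude that

$$
|S|+|T|\le2z^2/g^6,\qquad |\bar B|+|\bar C|\le2\varepsilon^2z^2/g^{18}. \tag{6}
$$

Second, we compare $z$ with $D$. Let

$$
L_{ij}=a_i'^\top y_j+x_i^\top b_j',\qquad U=(B\times[m])\cup([n]\times C),\qquad V=U\cup(S\times T).
$$

Outside $V$, we have $\Delta_{ij}-L_{ij}=a_i'^\top\Sigma^{-1}b_j'$, and one of $|a_i'|,|b_j'|$ is at most $g^2s$. Hence $\|(\Delta-L)1_{V^c}\|_\omega\le2g^2z$.

On $V$, the term $a_i'^\top y_j$ vanishes unless $j\in T$. A row outside $\bar B$ places weight $O(g^6)$ on $T$. A row in $\bar B$ has $|a_i'|\le2g^2$. Therefore, by (3), (C2) and (6),

$$
\mathsf E\,\omega_{ij}1_T(j)(a_i'^\top y_j)^2\le O(g^6)\cdot\frac4{g^2}\|a'\|^2+O(g^4)|\bar B|=O(g^4)z^2 .
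$$

The term $x_i^\top b_j'$ is handled in the same way. Altogether, $\|L\|_\omega\le D+O(g^2)z$.

For a matching lower bound, the orthogonality of $b$ and $y$ on $\mathcal J$ gives

$$
\mathsf E_jb_j'y_j^\top=\mathsf E_j1_{\mathcal J^c}b_j'y_j^\top-\mathsf E_j1_{\mathcal J\cap C}b_jy_j^\top .
$$

By Cauchy–Schwarz, its Frobenius norm is at most

$$
z\|y1_{\mathcal J^c}\|+O(D)\|y1_T\|=O(g^2)(z+D).
$$

Lemma 3 now yields $(1-O(g^2))z^2-O(g^2)zD\le(D+O(g^2)z)^2$, that is,

$$
z^2\le(1+O(g^2))D^2 . \tag{7}
$$

Third, we use the entrywise identity

$$
\Delta=L+\big(a_i'^\top\Sigma^{-1}b_j'\big)+(\Delta-L)1_U .
$$

Since $L\in\mathcal T$, the first term contributes $O(\zeta)z$ to $2\langle G,\Delta\rangle$. By (2), the second contributes at most $2\|G\|_{\rm op}\|a'\|\|b'\|/s\le(1-g/2)z^2$. For the third, (6) and (C4) give

$$
\|R1_U\|_\omega\le(|B|+|C|)^{1/2}\big(5+\sqrt2\|R_2\|_\infty\big)=O(g^{-9})\big(\varepsilon+\Lambda(R_2)\big)z=O(g^2)z .
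$$

As $\|\Delta-L\|_\omega\le D+2z$, this term contributes $O(g^2)z(D+z)$. Together with (7), this proves (4).

Finally, suppose that $\zeta=0$ and $f(X)\le f(X^0)$. Then $D=0$, so we are in Case 2 and $z=0$ by (7). By (6), $S$ and $T$ are empty. Hence $a=a'=0$, $b=b'=0$ and $X=X^0$. ∎

## 3. Certified Solutions Under Random Sampling

This section shows that the certificate succeeds for arbitrary bounded data with a spectral gap. Fix a matrix $M\in[-1,1]^{n\times m}$ and let $A=M+\Xi$, where the entries of $\Xi$ are independent centered Gaussians of variance at most $\sigma^2$. The case $\sigma=0$ is allowed. Each entry is observed independently with probability $p$. We set

$$
\omega=W/p,\qquad Y=\omega A,\qquad d=p\min\{n,m\}.
$$

### 3.1. The Algorithm and Its Guarantee

Given $p$, $r$ and $g$, the algorithm has three steps.

1. Compute the rank-$r$ truncated SVD $X^0$ of $Y$.
2. Starting from $(a,b)=0$, run projected gradient descent on $f(X^0[a,b])+g^{-2}\|\mathsf E_jb_jy_j^\top\|_F^2$ over the set $\mathcal K=\{(a,b):\|a\|_\infty,\|b\|_\infty\le g^4\}$.
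3. Check (C1)–(C4) at the final iterate. If they hold, report the lower bound from Theorem 1.

Any bound reported in Step 3 is valid, however the data were generated.

**Theorem 2.** *Suppose that $s_r(M)-s_{r+1}(M)\ge2g$, and let $M^\circ$ be the rank-$r$ truncated SVD of $M$. Assume that*

$$
d\ge g^{-44}\log N,\qquad \sigma^2\le\frac{g^{28}\,d}{\log N\cdot\log d}.
$$

*Then, with probability $1-O(N^{-10})$, the following statements hold.*

*(a) Problem (1) has a unique minimizer $\hat X$. It satisfies (C1)–(C4), and $\|\hat X-M^\circ\|=O\big((\sigma+1/g)/(g^2\sqrt d)\big)$.*

*(b) For every $\delta\in(0,1)$, after $O(g^{-3}\log(N/\delta))$ gradient steps the algorithm returns a rank-$r$ matrix $X$ with $\|X-\hat X\|_\infty\le\delta$, together with a certificate that $f(X)-f^\star\le\delta$.*

**Remark 2.** The restriction $g\le g_0$ is harmless, since $g$ may be decreased. For fixed $g$, the hypotheses are close to necessary:

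- If $n=m$ and $d\le(1-\eta)\log n$ for a fixed $\eta>0$, then some row is unobserved with high probability, and uniqueness fails.
- Once $\sigma$ is of order $\sqrt d$, the minimax estimation error is of the same order as the entries (Koltchinskii et al. 2011).
- Without a spectral gap, uniqueness can fail even for $p=1$ and $\sigma=0$.

We analyze Steps 1 and 2 together. For $t\in[0,1]$, let

$$
v=t\omega+1-t,\qquad F_t(X)=\mathsf E(vX^2-2YX).
$$

Up to a constant, $F_t$ is the objective of Problem (1) with weights $v$ and data $Y/v$, where $0/0=0$. Conditions (C1)–(C4) "for $F_t$" refer to this instance, whose weighted residual is $Y-vX$. The case $t=1$ is our problem, and $t=0$ is the SVD of $Y$.

### 3.2. The Conditions Hold Near $M^\circ$

In this subsection and in Section 3.4, write $M^\circ_{ij}=x_i^\top\Sigma y_j$ and $M^\perp=M-M^\circ$. The rows and columns of $M^\circ$ and $M^\perp$ are orthogonal projections of those of $M$. Hence

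$$
\|M^\circ\|_\square,\ \|M^\perp\|_\square\le1,\qquad \|x\|_\infty,\ \|y\|_\infty,\ \|M^\circ\|_\infty\le1/g,\qquad r\le1/g^2 .
$$

Set $\theta=(\sigma+1/g)/\sqrt d$ and $\tau=\theta\sqrt{\log N}$. Our assumptions give $\theta\le\tau=O(g^{14})$.

We use the following result of Bandeira and van Handel (2016, Section 3). Consider a matrix with independent centered entries that are either all bounded by $h$, or all Gaussian with standard deviation at most $h$. If every row and column sum of variances is at most $\nu$, then its spectral norm is $O(\sqrt\nu+h\sqrt{\log N})$ with probability $1-O(N^{-10})$.

Let $\mathcal E$ be the event on which the following hold:

- All row and column means of $\omega$ are at most 2, and all matrices $\mathsf E_j\omega_{ij}y_jy_j^\top$ and $\mathsf E_i\omega_{ij}x_ix_i^\top$ are within $g^3$ of $I_r$.
- $\|\omega-1\|_{\rm op}\le\varepsilon:=c_1/\sqrt d$ for an absolute constant $c_1$, and $\|(\omega-1)M\|_{\rm op}+\|(\omega-1)M^\circ\|_{\rm op}=O(1/(g\sqrt d))$.
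- $\|\omega\Xi\|_{\rm op}=O(\sigma/\sqrt d)$ and $\|\Xi\|_\infty=O(\sigma\sqrt{\log N})$.

The first item follows from Bernstein's inequality applied entrywise. The operator norm bounds follow from the quoted result, applied conditionally on $W$ in the case of $\omega\Xi$. The last bound is a Gaussian tail estimate. Thus $\mathcal E$ has probability $1-O(N^{-10})$. On $\mathcal E$,

$$
Y-vM^\circ=M^\perp+Z,\qquad Z:=(\omega-1)(M-tM^\circ)+\omega\Xi,\qquad \|Z\|_{\rm op}=O(\theta). \tag{8}
$$

**Lemma 4.** *On $\mathcal E$, every $X$ with $\operatorname{rank}(X)\le r$ and $\|X-M^\circ\|_\infty\le g^6$ has rank $r$ and satisfies (C1)–(C3) for $F_t$. If $t\ge1/2$, it also satisfies (C4).*

*Proof of Lemma 4.* Condition (C1) holds because $c_1/\sqrt d\le g^{21}$. We have $s_r(X)\ge s_r(M)-g^6$, while (8) gives

$$
\|Y-vX\|_{\rm op}\le s_{r+1}(M)+O(\theta)+2g^6 .
$$

This proves (C3) and the claim about the rank.

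Next, $\|X\|_\square\le1+g^6$. Lemma 2, applied with all rows and columns, gives $X=M^\circ[a,b]$ with $\|\tilde x-x\|_\infty+\|\tilde y-y\|_\infty=O(g^4)$. For every unit vector $e$ and row $i$, both $\mathsf E_jv_{ij}(e^\top\tilde y_j)^2$ and $\mathsf E_j(e^\top\tilde y_j)^2$ therefore equal $1+O(g^3)$. The coordinates of $\tilde y$ span the row space of $X$, so the row condition in (C2) follows. The column condition is symmetric.

For (C4), take $R_1=(\omega/v)M-X$ and $R_2=(\omega/v)\Xi$. Since $\omega/v\le2$, we have $\|R_1\|_{\square,v}\le4$. Since $\ell=O(\log d)$ and $d\le N$,

$$
\Lambda(R_2)=O\Big(\sigma\sqrt{\log N\cdot\log d\,/\,d}\Big)=O(g^{14}).\qquad∎
$$

### 3.3. A Convex Subproblem

Given a center $X^0$, define on $\mathcal K$ the function

$$
\Phi(a,b)=F_t(X^0[a,b])+g^{-2}\|\mathsf E_jb_jy_j^\top\|_F^2 .
$$

Gradients and Hessians refer to the norm $(\|a\|^2+\|b\|^2)^{1/2}$. The penalty removes the non-uniqueness of the factorization. Cui and Xu (2026) use a related penalty to expose local convexity.

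**Lemma 5.** *If $X^0$ satisfies (C1)–(C3) for $F_t$, then the Hessian of $\Phi$ on $\mathcal K$ has eigenvalues between $g/2$ and $O(g^{-2})$. If the minimizer $(a,b)$ lies in the interior of $\mathcal K$, then $X^0[a,b]$ is a stationary point of $F_t$ on the matrices of rank $r$.*

*Proof of Lemma 5.* Let $X=X^0[a,b]$ with $(a,b)\in\mathcal K$. Half the second derivative of $\Phi$ in a direction $(\alpha,\beta)$ of norm $z$ is

$$
\big\|\alpha_i^\top\tilde y_j+\tilde x_i^\top\beta_j\big\|_v^2+g^{-2}\|\mathsf E_j\beta_jy_j^\top\|_F^2-2\big\langle Y-vX,\ \alpha_i^\top\Sigma^{-1}\beta_j\big\rangle .
$$

We have $\|\tilde x-x\|_\infty,\|\tilde y-y\|_\infty\le g^3$. By Lemma 3 and the inequality $2uw\le g^2u^2+g^{-2}w^2$, the first two terms sum to at least $(1-O(g^2))z^2$.

Also $\|X-X^0\|_\infty=O(g^3)$, so $\|Y-vX\|_{\rm op}\le s-g+O(g^3)$. By (2), the last term is at most $(1-g/2+O(g^2))z^2$ in absolute value. This gives the lower bound on the Hessian, and the upper bound follows from the same expression.

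Now let $(a,b)$ be an interior minimizer. The matrix $J=\mathsf E_j\tilde y_jy_j^\top$ is within $g^3$ of $I_r$. For small $u>0$, let $P=(1-u)I_r+uJ^{-1}$, and replace $(\Sigma\tilde x_i,\tilde y_j)$ by $(P^{-\top}\Sigma\tilde x_i,P\tilde y_j)$. This leaves $X$ unchanged, stays in $\mathcal K$, and multiplies $\mathsf E_jb_jy_j^\top=\Sigma(J-I_r)$ by $1-u$. Hence the penalty is zero, and so is its gradient. The gradient of $F_t(X^0[a,b])$ then vanishes as well. Thus $Y-vX$ annihilates $\tilde x$ and $\tilde y$, which is stationarity. ∎

### 3.4. The Constraints Are Inactive

We now center $\Phi$ at $M^\circ$ and control each row of its minimizer. We use the leave-one-out method, as in Zhong and Boumal (2018) and Ma et al. (2020).

**Proposition 2.** *Fix $t\in[0,1]$. With probability $1-O(N^{-10})$, the minimizer $\xi=(a,b)$ of $\Phi$ over $\mathcal K$, centered at $M^\circ$, satisfies $\|\xi\|=O(\theta/g^2)$ and $\|a\|_\infty+\|b\|_\infty=O(g^8)$.*

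*Proof of Proposition 2.* On $\mathcal E$, Lemmas 4 and 5 show that $\Phi$ is $(g/2)$-strongly convex. Since $M^\perp$ is orthogonal to the tangent space at $M^\circ$, (2) and (8) give $\|\nabla\Phi(0)\|=O(\theta\sqrt r)=O(\theta/g)$. Hence $\|\xi\|=O(\theta/g^2)$.

Fix a row $l$. Define $\Phi^l$ by replacing row $l$ of $v$ with ones and row $l$ of $Y$ with row $l$ of $M$. Let $\xi^l=(a^l,b^l)$ be the lexicographically first minimizer of $\Phi^l$ over $\mathcal K$. It is independent of row $l$ of $(W,\Xi)$. Let $X$, $\tilde x$ and $\tilde y$ correspond to $\xi^l$.

The derivative of $\Phi-\Phi^l$ at $\xi^l$ in a direction $(\alpha,\beta)$ is

$$
\frac2n\,\mathsf E_j\,e_j\big(\alpha_l^\top\tilde y_j+\tilde x_l^\top\beta_j\big),\qquad e_j=(\omega_{lj}-1)(tX_{lj}-M_{lj})-\omega_{lj}\Xi_{lj}. \tag{9}
$$

The quantities $|tX_{lj}-M_{lj}|$, $|\tilde x_l|$ and $|\tilde y_j|$ are all $O(1/g)$. On $\mathcal E$, we have $\mathsf E_j\omega_{lj}^2\le2/p$, and so $\|e\|/\sqrt n=O(\tau)$.

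Next, condition on the other rows. Apply Bernstein's inequality to the first part of $e_j$. Apply a Gaussian tail bound, conditionally on $W$, to the second part. Each coordinate of $\mathsf E_je_j\tilde y_j$ is then $O(\tau/g)$, except on a part of $\mathcal E$ of probability $O(N^{-12})$. A union bound gives $|\mathsf E_je_j\tilde y_j|=O(\tau/g^2)$ for all $l$.

Since $|\alpha_l|\le\sqrt n\|\alpha\|$, (9) shows that $\|\nabla(\Phi-\Phi^l)(\xi^l)\|=O(\tau g^{-2}/\sqrt n)$. Strong convexity of $\Phi$ and the first-order conditions for $\xi$ and $\xi^l$ give

$$
\frac g2\|\xi^l-\xi\|^2\le\big\langle\nabla\Phi(\xi^l)-\nabla\Phi(\xi),\,\xi^l-\xi\big\rangle\le\big\langle\nabla(\Phi-\Phi^l)(\xi^l),\,\xi^l-\xi\big\rangle .
$$

Therefore $|a_l-a_l^l|=O(\tau g^{-3})$ and $\|\xi^l\|=O(\tau g^{-3})$.

It remains to bound $a_l^l$. This vector minimizes

$$
q(u)=\mathsf E_j\big(u^\top\tilde y_j+x_l^\top b_j^l-M^\perp_{lj}\big)^2
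$$

over a ball centered at zero. The Hessian of $q$ dominates $I_r$. Since $\mathsf E_jM^\perp_{lj}y_j=0$,

$$
\tfrac12\nabla q(0)=\mathsf E_j(x_l^\top b_j^l)\tilde y_j-\mathsf E_jM^\perp_{lj}\Sigma^{-1}b_j^l ,
$$

which has norm $O(\|b^l\|/g)$. Thus $|a_l^l|\le|\nabla q(0)|=O(\tau g^{-4})$.

The argument for a column $l$ is the same, except that $q$ also contains $m$ times the penalty. This term is convex in $b_l$. Its gradient at $b_l=0$ has norm at most $2g^{-2}\|b^l\||y_l|=O(\tau g^{-6})$. All rows of $a$ and $b$ therefore have norm $O(\tau g^{-6})=O(g^8)$. ∎

### 3.5. Proof of Theorem 2

We prove the result for $F_t$ with any fixed $t\in[1/2,1]$. The theorem is the case $t=1$.

By Proposition 2 and Lemma 5, $F_t$ has a stationary point $\hat X$ of rank $r$ with

$$
\|\hat X-M^\circ\|_\infty=O(g^7),\qquad \|\hat X-M^\circ\|=O(\theta/g^2).
$$

Lemma 4 shows that it satisfies (C1)–(C4). Theorem 1 then proves (a).

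In the same way, $F_0$ has a stationary point $X^0$ with $\|X^0-M^\circ\|_\infty=O(g^7)$. By Lemma 4, $\|Y-X^0\|_{\rm op}<s_r(X^0)$. Hence $X^0$ is the truncated SVD of $Y$ computed in Step 1.

Now center $\Phi$ at $X^0$, with the original value of $t$. Lemmas 4 and 5 apply to this center. By Lemma 2, $\hat X=X^0[\hat a,\hat b]$, where $\|\hat a\|_\infty+\|\hat b\|_\infty=O(g^6)$ and the penalty vanishes. So $(\hat a,\hat b)$ is an interior critical point of $\Phi$, and hence its minimizer.

The condition number of $\Phi$ is $O(g^{-3})$, and $\log(1/g)\le\log N$. After $O(g^{-3}\log(N/\delta))$ projected gradient steps, the iterate is therefore within $\delta g^8/\sqrt N$ of $(\hat a,\hat b)$. The corresponding matrix $X$ satisfies $\|X-\hat X\|_\infty=O(\delta g^7)$, so it satisfies (C1)–(C4) by Lemma 4. The decomposition in (C4) holds with slack, so the ellipsoid method finds one in polynomial time.

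Finally, the Gram matrices of $\tilde x$ and $\tilde y$ are close to $I_r$. The quantity $\zeta$ at $X$ is therefore at most a constant times the norm of the gradient of $F_t(X^0[a,b])$. This gradient vanishes at $(\hat a,\hat b)$ and is $O(g^{-2})$-Lipschitz, so $\zeta=O(\delta g^6)$. Theorem 1 certifies a gap of $O(\zeta^2/g)\le\delta$. ∎

## 4. Examples and Comparison With Lifted Relaxations

We now apply our results to two models studied by Cory-Wright and Pauphilet (2026), and then examine their relaxation on sparse samples. Let $\Omega$ denote the set of observed entries.

### 4.1. Regularized Matrix Completion

Consider the problem

$$
\min_{\operatorname{rank}(X)\le r}\ \frac1\gamma\|X\|_F^2+\sum_{(i,j)\in\Omega}(A_{ij}-X_{ij})^2 . \tag{10}
$$

**Corollary 1.** *Fix $\gamma\ge1/p$. Under the assumptions of Theorem 2, with probability $1-O(N^{-10})$, Problem (10) has a unique minimizer, which can be computed and certified to accuracy $\delta$ in time polynomial in $N$ and $\log(1/\delta)$.*

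*Proof of Corollary 1.* Let $t=p/(p+1/\gamma)\ge1/2$. The objective of (10) is a positive multiple of $F_t(X/t)$ plus a constant. Section 3.5 covers this case. ∎

### 4.2. Factor Analysis

Least-squares factor analysis minimizes $\|A-X-D\|_F^2$ over positive semidefinite $X$ of rank at most $r$ and nonnegative diagonal $D$. Dropping the sign constraints and eliminating $D$ gives Problem (1) with $\omega_{ij}=1_{\{i\ne j\}}$, for which $\varepsilon=1/n$.

Suppose that $\|A\|_\infty\le1$ and $n\ge g^{-21}$. Then (C1), (C2) and (C4) all follow from $\|X^0\|_\square\le2$ and (C3), because removing one diagonal entry changes a Gram matrix by at most $4/(g^2n)$. A stationary point satisfying these two inequalities is thus globally optimal for (1). If it is also positive semidefinite and $A-X^0$ has a nonnegative diagonal, it solves the factor analysis problem.

### 4.3. Failure of Projection Cuts on Sparse Samples

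The compact relaxation of Cory-Wright and Pauphilet (2026) linearizes $f$ using a moment matrix $V\succeq\operatorname{vec}(X^\top)\operatorname{vec}(X^\top)^\top$. Let $\mathcal P$ be a finite family of nonzero matrices with $n$ columns that contains the identity. For $P\in\mathcal P$, let $\Theta_P$ be the linearization of $X^\top P^\top PX$ through $V$. The relaxation with projection cuts requires matrices $Z_P$ such that

$$
\begin{pmatrix}\Theta_P&(PX)^\top\\PX&Z_P\end{pmatrix}\succeq0,\qquad Z_P\preceq I,\qquad \operatorname{tr}(Z_P)\le r,\qquad PZ_IP^\top\preceq\|P\|_2^2\,Z_P .
$$

They observe that these cuts imply the cuts that also multiply $X$ on the right. Let $\Omega_r$ be the set of entries lying in a fully observed $(r+1)\times(r+1)$ submatrix.

**Proposition 3.** *Suppose that every column has an unobserved entry. For every finite family $\mathcal P$, the value of the relaxation is at most $\|A1_{\Omega_r}\|_\omega^2$.*

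*Proof of Proposition 3.* Take $X=A1_{\Omega\setminus\Omega_r}$. Let $V$ be its exact lift plus a diagonal matrix with entries $\nu_{ij}$, equal to $\eta>0$ on $\Omega$ and to $h>0$ elsewhere. The objective is $\|A1_{\Omega_r}\|_\omega^2+\eta\,\mathsf E\omega$. Moreover, $\Theta_P=X^\top P^\top PX+D_P$, where $D_P$ is diagonal with entries $\sum_i\nu_{ij}|Pe_i|^2>0$.

The block constraint holds for

$$
Z_P^\circ=PX\Theta_P^{-1}X^\top P^\top=F(I+F)^{-1},\qquad F=PXD_P^{-1}X^\top P^\top .
$$

Let $\mathcal R$ index the nonzero columns of $P$, and let $\mathcal C$ be the set of columns observed in every row of $\mathcal R$. As $h\to\infty$, $D_P^{-1}$ tends to a matrix supported on $\mathcal C$. The limit of $F$ thus has rank at most that of the submatrix of $X$ on $\mathcal R\times\mathcal C$. This submatrix either has a side of length at most $r$, or lies in $\Omega_r$ and is zero.

Hence the limit of $Z_P^\circ$ has rank at most $r$ and eigenvalues strictly below one. For $P=I$, the set $\mathcal C$ is empty and the limit is zero. For large $h$, all constraints are therefore met by $Z_I=Z_I^\circ$ and, for $P\ne I$, by $Z_P=Z_P^\circ+PZ_IP^\top/\|P\|_2^2$. Letting $\eta\to0$ completes the proof. ∎

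Under random sampling, $\Omega_r$ is nonempty with probability at most $(nm\,p^{r+1})^{r+1}$, and the bound in Proposition 3 has expectation at most $(1+\sigma^2)(nm\,p^{r+2})^r$. Take $n=m$, $r\ge2$ and $p=\operatorname{polylog}(n)/n$. With high probability, the relaxation then returns zero, so its relative gap is 100% whenever $f^\star>0$. Under the hypotheses of Theorem 2, the certificate closes this gap completely.

## 5. Conclusion

This paper extends the Eckart–Young optimality test to expander weights. As a consequence, for any bounded matrix with a constant spectral gap, least-squares completion from $O(\log N)$ random entries per row and column is solvable in polynomial time with a proof of global optimality. The argument bounds the effect of the few rows and columns on which a competitor can escape the sample, and applies the classical spectral inequality to the rest.

Our results are theoretical. We have not optimized the powers of $g$, and the resulting constants are too conservative for numerical use. We leave open whether these constants can be made practical, whether the logarithmic loss in the noise level is inherent to certification, and whether polynomial-time solvability persists without a spectral gap.
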